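\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{rem*}{Remark}
\newtheorem*{def*}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sV}{\mathcal{V}}
\DeclareMathOperator{\spg}{SpG}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sech}{sech}

\begin{document}
\title[Spectral gaps of every index]{Plumbed hyperbolic surfaces and spectral gaps of every index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wu, Zhang and Zhu proved that the supremum of $\lambda_k-\lambda_{k-1}$ over closed hyperbolic surfaces of genus $g$ is at least $\frac14-o(1)$ as $g\to\infty$, provided that $k\le 2g-2$. They asked whether the restriction on $k$ can be removed. We show that it can. In every genus $g\ge2$ the supremum is at least $0.26$ for all $k\ge 2g-2$, and it is at least $3-o(1)$ as $k/g\to\infty$.
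\end{abstract}

\maketitle

\section{Introduction}

Let $\sM_g$ denote the moduli space of closed hyperbolic surfaces of genus $g\ge2$. For $X\in\sM_g$ write $0=\lambda_0(X)<\lambda_1(X)\le\lambda_2(X)\le\cdots$ for the eigenvalues of the Laplacian, repeated according to multiplicity.

\begin{def*}
For $k\geq1$, the \emph{$k$-th spectral gap} of $X$ is $\spg_k(X)=\lambda_k(X)-\lambda_{k-1}(X)$.
\end{def*}

Hide and Magee \cite{HM} proved that $\sup_{\sM_g}\spg_1\to\frac14$ as $g\to\infty$. Building on this, Wu, Zhang and Zhu obtained the following.

\begin{thm*}[{\cite[Theorem 1.1]{WZZ}}]
If $1\le\eta(g)\le 2g-2$ for all $g$, then
\[\liminf_{g\to\infty}\ \sup_{X\in\sM_g}\spg_{\eta(g)}(X)\ge\tfrac14 .\]
\end{thm*}

At the end of their paper they ask whether the assumption $\eta(g)\le2g-2$ can be dropped. Our main result answers this question.

\begin{theorem}\label{main}
For every sequence $\{\eta(g)\}_{g\ge2}$ of positive integers,
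\[\liminf_{g\to\infty}\ \sup_{X\in\sM_g}\spg_{\eta(g)}(X)\ge\frac14 .\]
\end{theorem}

In the new range of indices we prove more. No limit in the genus is needed, and the bound is uniformly larger than $\frac14$.

\begin{theorem}\label{uniform}
For every $g\ge2$ and every $k\ge2g-2$,
\[\sup_{X\in\sM_g}\spg_k(X)\ge0.26 .\]
\end{theorem}

\begin{theorem}\label{three}
For every $W<3$ there is a constant $C$ such that $\sup_{X\in\sM_g}\spg_k(X)\ge W$ for all $g\ge2$ and all $k\ge Cg$.
\end{theorem}

\begin{rem*}
The limit in Theorem \ref{main} equals $\frac14$ when $\eta(g)=o(\log g)$ by \cite{WZZ}, and when $\eta(g)=o(g)$ by Wu and Zhang \cite{WZ}. So the constant in Theorem \ref{main} is optimal. Theorem \ref{uniform} shows that equality fails for every sequence with $\eta(g)\ge2g-2$.
\end{rem*}

Other later work also concerns small indices. For fixed $k$, the value $\frac14$ is approached in any thick part of $\sM_g$ \cite{WZ}, and the recent preprint \cite{Ram} gives surfaces with $\lambda_1>\frac14$ in every large genus. We know of no earlier bound of the above kind for $k>2g-2$.

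The gaps in \cite{WZZ} begin near $0$. This is impossible for $k>2g-2$, because $\lambda_{2g-2}>\frac14$ by Otal and Rosas \cite{OR}. The gap must then lie above $\frac14$, where eigenvalues accumulate when a curve is pinched \cite{Wol87,Hej,JZ}. We therefore stop the pinching at a finite stage and keep exact count of the eigenvalues.

\subsection*{Proof sketch of Theorem \ref{uniform}}
We join $g-1$ copies of one congruence surface of area $4\pi$ by necks of adjustable length. Up to an explicit error, the spectrum consists of the cuspidal spectrum of the pieces and the spectrum of a metric graph. The vertex conditions of the graph come from the scattering matrix of the pieces. When the pieces reflect waves strongly, the graph has wide gaps. Lengthening one neck by half a wavelength keeps such a gap open and raises its index by exactly one, which is how every index is reached.

For $k\le6(g-1)$ the piece is $\Gamma_0(11)\backslash\HH$, which reflects strongly by itself. For larger $k$ it is $\Gamma(3)\backslash\HH$, with two of its four cusps joined by a resonant loop. In both cases the gap has to avoid the cuspidal spectrum. We arrange this by geometric estimates at low energy and by the trace formula at high energy.

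Several ideas are borrowed. The plumbed metric is a variant of Wolpert's grafting \cite{Wol90}. Cutting off constant terms goes back to Lax and Phillips \cite{LP} and Colin de Verdi\`ere \cite{CdV}. A reduction to a graph with scattering conditions, for cylindrical necks, is in Grieser \cite{Gri}. Opening gaps by attaching resonators is the idea of Schenker and Aizenman \cite{SA}.

\subsection*{Plan of the paper}
Section \ref{pre} describes the scattering phases and the cuspidal spectra of the two pieces. Section \ref{plumb} counts the eigenvalues of the plumbed surfaces and derives criteria for a gap of given index. Section \ref{proofs} proves the three theorems. No numerically computed eigenvalue is used. Apart from a few classical constants, the decimals below come from evaluating elementary functions.

\section{Preliminaries}\label{pre}

The Laplacian $\Delta$ is non-negative. The \emph{index} $\ind$ of a quadratic form is the largest dimension of a subspace on which it is negative definite.

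\subsection{Two congruence surfaces and their scattering phases}
Put
\[Y_{1,2}=\Gamma_0(11)\backslash\HH,\qquad Y_{0,4}=\Gamma(3)\backslash\HH .\]
These are a twice-punctured torus and a four-punctured sphere, both smooth and of area $4\pi$. Let $Y$ be either of them and let $d$ be its number of cusps.

The \emph{cusp regions} of $Y_{1,2}$ are $\{\operatorname{Im}z>11^{-1/2}\}$ and its image under $z\mapsto-1/(11z)$. Those of $Y_{0,4}$ are the images of $\{\operatorname{Im}z>1\}$ under $\mathrm{PSL}_2(\Z)$. They are embedded and disjoint, and each has the metric
\[dt^2+h_0^2e^{-2t}dx^2,\qquad t>0,\ x\in\R/\Z,\]
with $h_0=\sqrt{11}$ and $h_0=3$ respectively. In a cusp region, a function $u$ is the sum of its \emph{constant term}, the mean over $x$, and its \emph{oscillating part} $u^\perp$. We write $u^\circ$ for $u$ with its constant terms deleted in the cusp regions. Let $N(r)$ be the number of cuspidal eigenvalues of $Y$ in $[0,\frac14+r^2]$, counted with multiplicity.

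Let $\xi(s)=\frac12s(s-1)\pi^{-s/2}\Gamma(s/2)\zeta(s)$. The completed Eisenstein series $E^*(z,s)$ of the modular group is holomorphic for $s\ne0,1$. Its constant term is
\[\frac1{2s-1}\Big(\frac{\xi(2s)}{s}y^s-\frac{\xi(2-2s)}{1-s}y^{1-s}\Big);\]
see \cite[Chapter 3]{Iw}. Define
\begin{align*}
Y_{1,2}:&\quad G_0(s)=\xi(2s)\frac{\cosh as}{s}, & G_1(s)&=\xi(2s)\frac{\sinh as}{s}, & a&=\tfrac12\log11;\\
Y_{0,4}:&\quad G_0(s)=\frac{\xi(2s)}{s}, & G_1(s)&=\xi(2s)\frac{\sinh as}{s}, & a&=\log3 .
\end{align*}
Let $C_0\subset\R^d$ be the constant vectors and $C_1=C_0^\perp$. For $c\in C_i$ there is a solution of $\Delta E=s(1-s)E$ on $Y$ whose oscillating parts decay rapidly and whose vector of constant terms is
\begin{equation}\label{const}
\frac{G_i(s)e^{st}-G_i(1-s)e^{(1-s)t}}{2s-1}\,c .
\end{equation}
On $Y_{1,2}$ take $E^*(11z,s)\pm E^*(z,s)$. On $Y_{0,4}$ take $E^*(z,s)$ and the $\mathrm{PSL}_2(\Z)$-translates of $E^*(3z,s)-E^*(z/3,s)$. The last function has opposite constant terms at $\infty$ and $0$, and none at $\pm1$.

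For $r\ge0$ define the continuous functions, all vanishing at $r=0$,
\[\vartheta(r)=\arg\xi(1+2ir),\qquad\theta_i(r)=\arg G_i(\tfrac12+ir),\qquad\delta=\theta_1-\theta_0 .\]
For $s=\frac12+ir$, \eqref{const} is a positive multiple of $e^{t/2}\sin(rt+\theta_i(r))\,c$. With continuous branches of the arctangent,
\begin{equation}\label{phases}
\begin{aligned}
Y_{1,2}:&\quad \theta_i=\vartheta-\arctan2r+\arctan(c_i\tan ar),\quad c_0=c_1^{-1}=\tfrac{\sqrt{11}-1}{\sqrt{11}+1};\\
Y_{0,4}:&\quad \theta_0=\vartheta-\arctan2r,\qquad \delta=\arctan\big(2\tan(r\log3)\big).
\end{aligned}
\end{equation}
By the product formulas for $\xi$ and $\sinh$, both $\vartheta$ and $\theta_1$ are increasing. On $Y_{1,2}$ we have $0<\delta<\frac\pi2$ for $0<r<\pi/\log11$. On $Y_{0,4}$ we have
\[\delta'=\frac{2\log3}{1+3\sin^2(r\log3)}\in(0,\,2\log3].\]

We use three facts about the non-trivial zeros $\rho=\beta+i\gamma$ of $\zeta$. First, $\sum\re\rho^{-1}=0.02309\ldots$ \cite[Chapter 12]{Dav}. Second, $|\gamma|>14$, and $\beta=\frac12$ if $|\gamma|\le2001$ (see \cite{PT} for much more). Third, $1-\beta\ge1/(6\log|\gamma|)$ \cite{MT}. The first two facts and the symmetry $\beta\leftrightarrow1-\beta$ give $\sum\gamma^{-2}<0.0465$.

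\begin{lemma}\label{zeta}
For $0\le r\le6.4$,
\[0.046\le\vartheta'(r)\le0.0465\,\frac{1+r^2/49}{(1-r^2/49)^2},\qquad 0.046\,r\le\vartheta(r)\le\frac{0.0465\,r}{1-r^2/49}.\]
On $Y_{0,4}$ we have $\theta_1'(r)\le\frac54r$ for $r\ge3$, and $\theta_1'(r)=O(\log^2r)$ as $r\to\infty$.
\end{lemma}

\begin{proof}
The Hadamard product gives $\vartheta'(r)=2\sum_\rho b/(b^2+(2r-\gamma)^2)$, where $b=1-\beta$. Let $r\le6.4$ and pair $\gamma$ with $-\gamma$. Convexity gives $\vartheta'(r)\ge\vartheta'(0)>0.046$. The symmetry in $\beta$ gives
\[\vartheta'(r)\le\sum_\rho\frac1{(\gamma-2r)^2}=\sum_\rho\frac{\gamma^2+4r^2}{(\gamma^2-4r^2)^2}.\]
This proves the bounds on $\vartheta'$, and integration gives those on $\vartheta$.

Now let $r\ge6.4$. The inequality
\[\frac b{b^2+u^2}\le K\frac{1+b}{(1+b)^2+u^2}\]
holds with $K=1+1/b$, and with $K=3$ if $|u|\ge1$. Hence $\vartheta'(r)\le2K\re\frac{\xi'}\xi(2+2ir)$, where $K=3$ for $r\le10^3$ and $K=1+6\log(2r+1)$ in general. Write $\psi=\Gamma'/\Gamma$. Since $|\zeta'/\zeta(2)|<\frac12\log\pi$ and $\re\psi(1+ir)\le\log r+r^{-2}$, we obtain
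\[\vartheta'(r)\le K(\log r+2.5\,r^{-2}).\]

Finally, $\theta_1'\le\vartheta'+2\log3$. On $[3,6.4]$ our upper bound for this is convex and lies below $\frac54r$ at both ends. At $r=6.4$ the second bound is less than $8$, and it stays below $\frac54r$ afterwards.
\end{proof}

Let $\mathcal H_0\subset H^1(Y)$ consist of the functions whose constant terms vanish in all cusp regions. The Dirichlet form on $\mathcal H_0$ has discrete spectrum \cite{LP,CdV}.

\begin{lemma}\label{pseudo}
Let $r>0$ and suppose that $\lambda=\frac14+r^2$ is not a cuspidal eigenvalue and that $\sin\theta_0(r)\sin\theta_1(r)\ne0$. Then the index of $\int_Y(|\nabla u|^2-\lambda u^2)$ on $\mathcal H_0$ is
\[N(r)+1+\lfloor\theta_0(r)/\pi\rfloor+(d-1)\lfloor\theta_1(r)/\pi\rfloor .\]
\end{lemma}

\begin{proof}
Let $u\in\mathcal H_0$ be an eigenfunction with eigenvalue $s(1-s)>0$. Then $(\Delta-s(1-s))u$ is a combination of the length measures on the horocycles $t=0$. Adding suitable constant terms that vanish at $t=0$ therefore turns $u$ into a solution on all of $Y$. By Green's formula, the Cauchy data of the constant terms of solutions with decaying oscillating parts form an isotropic subspace of $\R^{2d}$. The solutions \eqref{const} already give $d$ dimensions. So the eigenfunctions are the sums of a cusp form and a function $E^\circ$, where $E$ is a combination of solutions for which \eqref{const} vanishes at $t=0$.

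No such $E$ exists for $\frac12\le s<1$. Indeed, on the real interval $[0,2]$ we have $0<(\xi'/\xi)'\le\sum\gamma^{-2}$. Hence $\xi$ contributes an amount in $(0,0.1)$ to
\[\frac{d}{ds}\log\frac{G_i(s)}{G_i(1-s)}=\frac{G_i'}{G_i}(s)+\frac{G_i'}{G_i}(1-s).\]
For $i=1$ this expression is positive, because $a\coth as>1/s$. For $i=0$ it is at most $0.1+\log11-4<0$. In particular $\theta_0'(0)<0<\theta_1'(0)$.

For $s=\frac12+ir$ the vanishing condition is $\sin\theta_i(r)=0$. Normalize $E$ to have constant terms $e^{t/2}\sin(rt+\theta_i)c$. Green's formula for $E$ and $\partial_rE$ gives $\|E^\circ\|^2=\frac12h_0|c|^2\theta_i'(r)$ at such a point. Thus $\theta_i$ crosses $\pi\Z$ only upwards, and counting the crossings gives the formula.
\end{proof}

\subsection{Cuspidal eigenvalues}
The first estimate combines the topology of nodal domains with isoperimetric inequalities, following Otal \cite{Ot} and Ballmann, Matthiesen and Mondal \cite{BMM}.

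\begin{lemma}\label{cusp11}
Every cuspidal eigenvalue of $Y_{1,2}$ is at least $1.8$.
\end{lemma}

\begin{proof}
Let $u$ be a real cusp form with eigenvalue $\lambda$. Near a cusp its lowest non-zero Fourier mode dominates, so an even, positive number of nodal arcs enter the puncture. In the closed torus, the closure of the nodal set is thus a finite graph that contains both punctures and has no vertex of degree less than $2$. Each component of this graph has Euler characteristic at most $0$. So the Euler characteristics of the nodal domains have non-negative sum.

It follows that either some nodal domain $\Omega$ is a disc, or all of them are annuli. In the second case the same count shows that no core curve bounds a disc in the torus. There are at least two nodal domains, so we may then choose $\Omega$ of area at most $2\pi$. It lifts isometrically to a hyperbolic cylinder with core length $\ell\ge2\operatorname{arccosh}\frac32$, and $\ell^2/\pi^2>\frac38$.

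Put $S=4\pi$ and $I(x)=x^2+x$ for the disc. Put $S=2\pi$ and $I(x)=x^2+\min\{2x,\frac38\}$ for the annulus. We claim that a smooth relatively compact subdomain of $\Omega$ of area $Sx$ has perimeter at least $S\sqrt{I(x)}$. For the disc this is the isoperimetric inequality in $\HH$.

In the cylinder, with metric $d\rho^2+\ell^2\cosh^2\!\rho\,d\phi^2$ and $\phi\in\R/\Z$, it suffices to treat connected domains with their holes filled in, because $I(x)/x^2$ decreases. These are discs, which lift to $\HH$, or essential annuli. A boundary curve of such an annulus has length at least $(\ell^2+A_i^2)^{1/2}$, where $A_i=\oint\ell\sinh\rho\,d\phi$. The area is $|A_1-A_2|$, so the perimeter is at least $(4\ell^2+(A_1-A_2)^2)^{1/2}$. This proves the claim.

The function $u$ tends to $0$ at the cusps. Decreasing rearrangement and the coarea formula therefore give $\lambda\ge\inf\int_0^1If'^2/\int_0^1f^2$, over functions $f$ that vanish near $1$. Suppose that $Z$ is piecewise smooth on $[0,1)$, has only upward jumps, and satisfies $Z(0)=0$ and $Z'-Z^2/I\ge1.8$. Integrating $If'^2\ge-Z(f^2)'-Z^2f^2/I$ then gives $\lambda\ge1.8$.

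For the disc take $Z=2x/(1-x)$, for which $Z'-Z^2/I=2/(1-x^2)$. For the annulus take $Z=1.8x+1.1x^2$ on $[0,\frac3{16}]$, where $Z^2/I\le2.2x$. On $[\frac3{16},1)$ write $x=\sqrt{3/8}\,\sinh\rho$, let $\rho_1$ correspond to $x=1$, and take
\[Z=\tfrac x2+\tfrac54\sqrt{x^2+\tfrac38}\,\cot\big(\tfrac54(\rho_1-\rho)\big).\]
Here $Z'-Z^2/I=\frac{25}{16}+\frac14+\frac14\sech^2\rho>1.8$. The argument of the cotangent lies in $(0,1.21)$, and at $x=\frac3{16}$ the function $Z$ jumps from $0.376\ldots$ to $0.399\ldots$.
\end{proof}

The next estimate refines Roelcke's classical argument for the modular group.

\begin{lemma}\label{cusp3}
The surface $Y_{0,4}$ has no cuspidal eigenvalue below $5.5$, and at most eight below $14$, counted with multiplicity.
\end{lemma}

\begin{proof}
If $z'\ge z^2+V$ on $[y_0,y_1]$, then expanding $\int(f'+zf)^2\ge0$ gives
\begin{equation}\label{ric}
\int_{y_0}^{y_1}(f'^2-Vf^2)\ge z(y_0)f(y_0)^2-z(y_1)f(y_1)^2 .
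\end{equation}
The surface is the union of four regions $\{0\le x\le3,\ y\ge y_0(x)\}$, one for each cusp, where $\frac{\sqrt3}2\le y_0(x)\le1$. Let $u$ be a linear combination of cusp forms, and consider $\int(|\nabla u|^2-\lambda y^{-2}u^2)\,dx\,dy$ over one region.

For $y\le1$, apply \eqref{ric} on vertical segments with $V=\lambda y^{-2}$ and $z=\sqrt\lambda\tan\big(\sqrt\lambda(\frac2{\sqrt3}-\frac1y)\big)$. This part of the integral is at least $-\kappa\int u(x,1)^2dx$, where $\kappa=0.9$ for $\lambda=5.5$ and $\kappa=2.5$ for $\lambda=14$.

For $y\ge1$, expand $u$ in Fourier modes $m\ne0$, for which $V=\lambda y^{-2}-(2\pi m/3)^2$. Write $w=1/y$. For $\lambda=5.5$ take $z=2-1.1w^2$. Then $z(1)=0.9$ and
\[z'-z^2-V\ge0.38-1.1w^2(1-w)^2-0.11w^4>0 .\]
So the whole integral is non-negative, which proves the first assertion.

For $\lambda=14$ and $|m|\ge2$ take $z=4-1.5w^2$. Then $z(1)=2.5$ and
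\[z'-z^2-V\ge1.54-1.5w^2(1-w)^2-0.5w^2-0.75w^4>0 .\]
Require the modes $m=\pm1$ to vanish at $y=1$ in all four cusps, which imposes eight linear conditions. For these modes take $z=\frac{2\pi}3-\frac1{y-1}$. It is admissible because $\frac{4\pi}{3(y-1)}\ge\frac{16\pi}{3y^2}>\frac{14}{y^2}$. The integral is again non-negative, and the min-max principle completes the proof.
\end{proof}

\begin{lemma}\label{weyl}
On $Y_{0,4}$, the non-decreasing function $\Theta=N+\frac1\pi(\vartheta+3\theta_1)$ satisfies $\Theta(R)\le\frac54R^2$ whenever $R^2\ge\frac{64}3$.
\end{lemma}

\begin{proof}
The function $\frac{4\cos^2(\pi u/2)}{\pi^2(1-u^2)^2}$ is an even probability density with variance $1$, and its Fourier transform is supported in $[-\pi,\pi]$. Its mass on $[2,\infty)$ is less than $0.024$, and its mass on $[13,\infty)$ is less than $0.001$. Let $p$ be its rescaling to standard deviation $\frac56$. Put $B=R+\frac53$ and $H(r)=\int_{r-B}^{r+B}p$. Then $0\le H\le1$ on $\R$ and $H\ge0.975$ on $[0,R]$. Also
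\[\int_0^\infty H\,dr=B,\qquad\int_0^\infty2rH\,dr\le B^2+\tfrac{25}{36}.\]
For real $|v|\le\frac12$ we have $H(iv)=1-\int_{|u|>B}p(u+iv)\,du>0$.

Apply the Selberg trace formula \cite[Theorem 10.2]{Iw} to $H$. Hyperbolic elements of $\Gamma(3)$ have trace at least $7$ in absolute value, and $\frac{6\pi}5<2\operatorname{arccosh}\frac72$, so they do not contribute. By \eqref{const}, the scattering matrix acts on $C_i$ as $-3^{1-2s}G_i(1-s)/G_i(s)$. The formula therefore reads
\begin{multline*}
\sum_jH(r_j)+\frac1\pi\int_0^\infty H\cdot(\theta_0'+3\theta_1'+4\log3)\,dr\\
=2H(0)+\int_0^\infty H\cdot\Big(2r\tanh\pi r-\frac4\pi\big(\log2+\re\psi(1+ir)\big)\Big)dr,
\end{multline*}
where $\frac14+r_j^2$ runs over the discrete spectrum. Discard the non-cuspidal terms of the sum, and use $\theta_0'=\vartheta'-2/(1+4r^2)$. This gives
\[0.975\,\Theta(R)\le2.5+\int_0^\infty H\cdot\Big(2r-\frac4\pi\big(\log6+\re\psi(1+ir)\big)\Big)dr .\]
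The function $\frac4\pi(\log6+\re\psi(1+ir))$ is increasing. It exceeds $1.54$, $2.4$ and $3$ at $r=0$, $1$ and $2$ respectively. So the right side is at most
\[2.5+B^2+\tfrac{25}{36}-3B+1.46+0.6\le R^2+\tfrac13R+3.04 .\]
For $R^2\ge\frac{64}3$ this is less than $0.975\cdot\frac54R^2$.
\end{proof}

\section{Eigenvalues on a family of plumbed surfaces}\label{plumb}

Put $n=g-1$ and take $n$ copies of $Y$, indexed by the vertices $v$ of a connected $d$-regular graph. For $Y_{1,2}$ the graph is a cycle of length $n$. For $Y_{0,4}$ it is a cycle of length $n$ with an extra \emph{loop} at each vertex. When $n=1$ the cycle has a single edge, which we still call a cycle edge. Match the half-edges at each vertex with the cusps.

Fix $\tau\ge2$ and give each edge $e$ a half-length $T_e\ge\tau\tanh\tau$. Define $\tau_e\ge\tau$ by $T_e=\tau_e\tanh\tau_e$, and put $\kappa_e=\coth\tau_e$. Replace the two cusp regions that belong to $e$ by the \emph{neck}
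\[dt^2+h(t)^2dx^2,\qquad h(t)=h_0\frac{\cosh(\tau_e-\kappa_et)}{\cosh\tau_e},\qquad0\le t\le2T_e .\]
Since $h(0)=h_0=-h'(0)$, we obtain a closed Riemann surface of genus $g$ with a $C^{1,1}$ conformal metric. Its curvature is $-\kappa_e^2$ on the necks and $-1$ elsewhere. Call this Riemannian surface $X^*$, and let $X\in\sM_g$ be the hyperbolic surface conformal to it.

We compare $X$ with a model in which the constant terms live on the necks while the oscillating parts stay in the cusps. Let $\sV$ be the space of families $u=(u_v,f_e)$ such that $u_v\in H^1(Y)$ has constant terms independent of $t$, $f_e\in H^1[0,2T_e]$, and the end values of $f_e$ equal the corresponding constant terms. Put
\[\mathcal E(u)=\sum_v\int_Y|\nabla u_v|^2+\sum_e\int f_e'^2h\,dt,\qquad\|u\|^2=\sum_v\int_Y(u_v^\circ)^2+\sum_e\int f_e^2h\,dt .\]
Let $\mu_0\le\mu_1\le\cdots$ be the min-max values of $\mathcal E(u)/\|u\|^2$ on $\sV$.

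For $0<r_1<r_2$ we write $\Lambda_i=\frac14+r_i^2$ and $\epsilon=\sech^2\tau$. We always assume $\epsilon\Lambda_2\le0.1$. Define
\[D(r_1,r_2,\tau)=\frac{(1-\epsilon)\Lambda_2}{1+0.45\epsilon(1+\Lambda_2)}-\frac{(1+0.45\epsilon)\Lambda_1}{1-0.45\epsilon\Lambda_1}.\]
Direct expansion gives
\begin{equation}\label{loss}
D(r_1,r_2,\tau)\ge r_2^2-r_1^2-\epsilon(\Lambda_2+1)^2 .
\end{equation}

\begin{proposition}[Comparison]\label{compare}
If $\mu_{k-1}\le\Lambda_1$ and $\mu_k\ge\Lambda_2$, then $\spg_k(X)\ge D(r_1,r_2,\tau)$.
\end{proposition}

\begin{proof}
Write the metric of $X$ as $e^{2\varphi}$ times that of $X^*$. Then $\Delta\varphi=-K-e^{2\varphi}$ on $X^*$, where $1\le-K\le\coth^2\tau$. The weak maximum principle gives $1\le e^{2\varphi}\le\coth^2\tau$. The Dirichlet energy is conformally invariant, so for all $i$,
\begin{equation}\label{conf}
(1-\epsilon)\lambda_i(X^*)\le\lambda_i(X)\le\lambda_i(X^*).
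\end{equation}

Next we compare $X^*$ with the model. On half of a neck use the conformal coordinate $y=\int_0^tdt/h\in[0,y_*]$. In the same coordinate the cusp has metric $h_c^2(dx^2+dy^2)$, where $1/h_c=1/h_0+y$. Put
\[A=h_0\sech\tau_e,\qquad\phi_0=\arcsin(\sech\tau_e),\qquad\phi=\phi_0+\kappa_eAy .\]
Then $\phi$ runs from $\phi_0$ to $\frac\pi2$, and
\[A/h=\sin\phi,\qquad A/h_c=\sin\phi_0+(\phi-\phi_0)\cos\phi_0\in[\sin\phi,\phi].\]
In particular $h_c\le h$. Let $b=\pi/(2y_*)$, and let $\chi=\cos by$ on $[0,y_*]$, extended by zero. Since $by\le\phi$, on $[0,y_*]$ we have
\[h_c^2-\chi^2h^2\le h^2-\chi^2h_c^2\le A^2\Big(\frac1{\sin^2\phi}-\frac1{\phi^2}+\frac{\sin^2\phi}{\phi^2}\Big)\le A^2\Big(2-\frac4{\pi^2}\Big)<1.6A^2 .\]
For $y\ge y_*$ we have $h_c^2\le A^2$. Moreover $b/A=\kappa_e\pi/(\pi-2\phi_0)$, so $\tau_e\ge2$ gives $b^2\le1.6A^2$.

Define linear maps $\sV\to H^1(X^*)$ and $H^1(X^*)\to\sV$ by one rule. Keep the function outside the necks and cusp regions, keep the constant terms on the necks, and multiply each oscillating part by $\chi$. In the flat coordinates $(x,y)$,
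\[|\nabla(\chi u^\perp)|^2\le|\nabla u^\perp|^2+b^2(u^\perp)^2,\qquad\int(u^\perp)^2dx\le\frac1{4\pi^2}\int|\nabla u^\perp|^2dx .\]
Also $1.6A^2/(4\pi^2)\le0.45\epsilon=:\epsilon'$, because $h_0^2\le11$. Hence each map multiplies the energy by at most $1+\epsilon'$. It lowers the squared norm by at most $\epsilon'$ times the original energy. The min-max principle now gives
\[\lambda_{k-1}(X^*)\le\frac{(1+\epsilon')\Lambda_1}{1-\epsilon'\Lambda_1},\qquad\lambda_k(X^*)\ge\frac{\Lambda_2}{1+\epsilon'+\epsilon'\Lambda_2}.\]
Together with \eqref{conf}, this proves the proposition.
\end{proof}

Call $(r_1,r_2)$ \emph{free} if $Y$ has no cuspidal eigenvalue in $(\Lambda_1,\Lambda_2)$. For each edge put
\[x_e^-=\theta_1(r_1)+r_1T_e-\frac{0.29}{r_1},\qquad x_e^+=\theta_1(r_2)+r_2T_e .\]
We say that $e$ has \emph{label} $m_e\in\Z$ if $[x_e^-,x_e^+]\subset[m_e\frac\pi2,(m_e+1)\frac\pi2]$. In that case we write $u_e^\pm=x_e^\pm-m_e\frac\pi2$. Let $\sN(r)$ be the number of $\mu_i$ below $\frac14+r^2$.

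\begin{proposition}[Counting formula]\label{count}
Suppose that $(r_1,r_2)$ is free and that every edge has a label. Then for all $r\in(r_1,r_2)$ outside a finite set,
\[\sN(r)=n\big(N(r_1)-\lfloor\delta(r)/\pi\rfloor\big)+\sum_em_e+\ind q_r .\]
Here $q_r$ is the quadratic form on $\R^n$ given by
\[q_r(c)=\frac12\sum_{e=vv'}\Big(A_e(c_v+c_{v'})^2+B_e(c_v-c_{v'})^2\Big)-d\cot\delta(r)\sum_vc_v^2 .\]
The pair $(A_e,B_e)$ equals $(-\tan u_e',\cot u_e'')$ for even $m_e$ and $(\cot u_e',-\tan u_e'')$ for odd $m_e$, with
\begin{equation}\label{urange}
u_e^-<\theta_1(r)+rT_e-\frac{0.287}r-m_e\frac\pi2\le u_e',u_e''<u_e^+ .
\end{equation}
\end{proposition}

\begin{proof}
Let $\lambda=\frac14+r^2$, and exclude the finitely many $r$ with $\sin\theta_0\sin\theta_1\sin\delta=0$. We use the same principle three times. When a boundary value problem is solvable for all boundary data, the form splits orthogonally into its parts on functions with zero boundary values and on solutions. The two indices then add.

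\emph{Step 1: removing the pieces.} The number $\sN(r)$ is the index of $\mathcal E-\lambda\|\cdot\|^2$. The functions with all $f_e=0$ form $n$ copies of $\mathcal H_0$, and Lemma \ref{pseudo} gives their contribution. On the complement, $u_v$ is a solution \eqref{const} with its constant terms frozen at $t=0$.

Put $w=\sqrt h\,f_e$. Let $w_v\in\R^d$ be the vector of end values of $w$ at $v$, and let $P_i$ be the projection onto $C_i$. By Green's formula, the piece $v$ contributes $\sum_i(\frac12+r\cot\theta_i)|P_iw_v|^2$. Integration by parts on the necks cancels the terms $\frac12$. What remains is
\[Q(w)=\sum_e\int\big(w'^2+(U_e-r^2)w^2\big)dt+r\sum_v\sum_{i=0,1}\cot\theta_i\,|P_iw_v|^2,\]
where $U_e=\frac14(\kappa_e^2-1)+\frac14\kappa_e^2\sech^2(\tau_e-\kappa_et)>0$. Note that
\begin{equation}\label{barrier}
\int_0^{T_e}U_e\,dt=\frac14\Big(1+\frac{2\tau_e}{\sinh2\tau_e}\Big)<0.287 .
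\end{equation}

\emph{Step 2: inserting stars.} Prolong every edge at both ends by a segment of length $\theta_1/r$, on which $U_e=0$. Join the $d$ new ends at each vertex. On continuous functions on this metric graph consider
\[\widetilde Q(w)=\sum_e\int\big(w'^2+(U_e-r^2)w^2\big)dt-dr\cot\delta\sum_vw(v)^2 .\]
Let $s$ be the distance from $v$ in the star of new segments. The solutions on this star are $\sin(rs)\,c$ with $c\in C_1$ and $\sin(rs-\delta)\,c$ with $c\in C_0$. They reproduce the vertex terms of $Q$. By Sturm's oscillation theorem, the star with Dirichlet conditions at its tips has index
\[(d-1)\lfloor\theta_1/\pi\rfloor+\lfloor\theta_0/\pi\rfloor+\lfloor\delta/\pi\rfloor+1 .\]
Comparing with Lemma \ref{pseudo}, we get $\sN(r)=n(N(r_1)-\lfloor\delta/\pi\rfloor)+\ind\widetilde Q$.

\emph{Step 3: removing the edges.} On a prolonged edge, consider the even and the odd solution of $w''=(U_e-r^2)w$ about the midpoint. Their Pr\"ufer angles $\omega$, defined by $\tan\omega=rw/w'$, start at $\frac\pi2$ and $0$ and satisfy $\omega'=r-r^{-1}U_e\sin^2\omega$. Write their final values as $\frac\pi2+x'$ and $x''$. By \eqref{barrier}, the numbers $u_e'=x'-m_e\frac\pi2$ and $u_e''=x''-m_e\frac\pi2$ satisfy \eqref{urange}. The edge with Dirichlet conditions therefore has index
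\[\lfloor x'/\pi+\tfrac12\rfloor+\lfloor x''/\pi\rfloor=m_e .\]
The solution with end values $c_v,c_{v'}$ contributes
\[\tfrac r2\big(-\tan x'\,(c_v+c_{v'})^2+\cot x''\,(c_v-c_{v'})^2\big).\]
So $\widetilde Q$ restricted to solutions is $rq_r$.
\end{proof}

\begin{proposition}[Gap criteria]\label{crit}
Suppose that $(r_1,r_2)$ is free and that every edge has a label. Then $\spg_k(X)\ge D(r_1,r_2,\tau)$ in each of the following situations. In \textup{(2)} and \textup{(3)}, $l$ is an integer, $k=n(N(r_1)+1-l)+\sum m_e$, and the inequalities are required for every loop $e$ and every cycle edge $e'$.
\begin{enumerate}
\item $Y=Y_{1,2}$, $r_2\le1.24$, $u_e^-\ge\delta(r_1)$ for all $e$, and $k=n+\sum m_e$.
\item $Y=Y_{0,4}$, $l\pi-\frac\pi2\le\delta(r_1)<l\pi$, the loops have odd labels, and $u_e^++u_{e'}^+<\frac\pi2$. If $\delta(r_2)<l\pi$, the last inequality may be replaced by
\[u_{e'}^+<\tfrac\pi2,\qquad\tan u_{e'}^+<\cot u_e^+-2\cot\delta(r_2).\]
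\item $Y=Y_{0,4}$, $l\pi\le\delta(r_1)<l\pi+\frac\pi2$, the loops have even labels, and $u_e^-+u_{e'}^->\frac\pi2$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Proposition \ref{compare}, it suffices to show that $\sN(r)\ge k$ for $r$ close to $r_1$ and $\sN(r)\le k$ for $r$ close to $r_2$. We use Proposition \ref{count}, and note that $0\le\ind q_r\le n$. The term of an edge in $q_r$ lies between $\min\{A_e,B_e\}$ and $\max\{A_e,B_e\}$ times $c_v^2+c_{v'}^2$. The term of a loop is $2A_ec_v^2$.

(1) Here $N(r_1)=0$ by Lemma \ref{cusp11}, and $0<\delta<\frac\pi2$. So $\sN\le k$ throughout. Close to $r_1$, \eqref{urange} gives $u_e',u_e''>\delta(r)$. Then $A_e,B_e<\cot\delta(r)$, so $q_r$ is negative definite and $\sN=k$.

(2) Close to $r_1$ we have $\lfloor\delta/\pi\rfloor=l-1$, so $\sN\ge k$. If $\delta(r_2)>l\pi$, then $\sN\le k$ close to $r_2$, because $\ind q_r\le n$. Otherwise $\cot\delta(r)<0$ throughout, and
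\[q_r(c)\ge2\Big(\min_e\cot u_e^+-\max_{e'}\tan u_{e'}^+-2\cot\delta(r)\Big)|c|^2 .\]
Either hypothesis makes this positive close to $r_2$, so $\sN=k$ there.

(3) We have $\lfloor\delta/\pi\rfloor\ge l$, so $\sN\le k$ throughout. Close to $r_1$ we have $\cot\delta>0$, and
\[q_r(c)\le2\Big(\max_{e'}\cot u_{e'}^--\min_e\tan u_e^-\Big)|c|^2 .\]
So $q_r$ is negative definite and $\sN=k$.
\end{proof}

At high energy the following consequence is more convenient.

\begin{corollary}\label{high}
Let $Y=Y_{0,4}$ and let $(r_1,r_2)$ be free, with $r_1\ge3$. Let $j$ be an integer and put $M=j-N(r_1)+\lfloor\delta(r_1)/\pi\rfloor$. Assume that
\begin{enumerate}
\item[(a)] $M>2m_0$, where $m_0=\big\lceil\frac2\pi(\theta_1(r_2)+r_2\tau)\big\rceil$;
\item[(b)] $\displaystyle2\big(\theta_1(r_2)-\theta_1(r_1)\big)+\frac{0.58}{r_1}+\frac{\pi(r_2^2-r_1^2)}{4r_1^2}\big(j-N(r_1)\big)<\frac\pi2$.
\end{enumerate}
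Then $\sup_{\sM_g}\spg_k\ge D(r_1,r_2,\tau)$ for all $g\ge2$ and all $k\in[jn,(j+1)n]$.
\end{corollary}

\begin{proof}
Let $p\in\{m_0,m_0+1\}$ be odd. Assign $m_e=M+1-p$ to $k-jn$ of the cycle edges and $m_e=M-p$ to the others. Let $l=\lfloor\delta(r_1)/\pi+\frac12\rfloor$.
\begin{itemize}
\item If $\delta(r_1)<l\pi$, assign $m_e=p$ to the loops, and choose every $T_e$ so that $x_e^-=m_e\frac\pi2$.
\item If $\delta(r_1)\ge l\pi$, assign $m_e=p-1$ to the loops, and choose every $T_e$ so that $x_e^+=(m_e+1)\frac\pi2$.
\end{itemize}
In both cases $k=n(N(r_1)+1-l)+\sum m_e$, and (a) gives $T_e\ge\tau$.

For a loop $e$ and a cycle edge $e'$, the sums $x^\pm=x_e^\pm+x_{e'}^\pm$ are increasing affine functions of $S=T_e+T_{e'}$. Put $M'=p+m_{e'}\le M+1$, and define $S'$ by $x^-(S')=M'\frac\pi2$. At $r_1$ we have $\delta\ge\pi$, $\theta_1\ge\vartheta+\delta-\frac\pi2$ and $2\vartheta\ge0.276>0.58/r_1$. Therefore
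\[r_1S'=M'\tfrac\pi2-2\theta_1(r_1)+0.58/r_1\le\tfrac\pi2\big(j-N(r_1)\big).\]
Since $r_2-r_1\le(r_2^2-r_1^2)/(2r_1)$, (b) gives $x^+(S')-x^-(S')<\frac\pi2$.

In the first case $S=S'$. In the second case $x^+(S)=(M'+1)\frac\pi2>x^+(S')$, so $x^-(S)>M'\frac\pi2$. Either way, $[x_e^-,x_e^+]$ and $[x_{e'}^-,x_{e'}^+]$ have total length less than $\frac\pi2$. So the $m_e$ are labels, and Proposition \ref{crit}(2) or (3) applies.
\end{proof}

\section{Proofs of Theorems \ref{main}, \ref{uniform} and \ref{three}}\label{proofs}

\begin{proof}[Proof of Theorem \ref{uniform}]
Recall that $n=g-1$, so $k\ge2n$. We distinguish four cases according to the size of $k/n$. In the first two, the numbers $\alpha_1,\alpha_2$ in the tables come from \eqref{phases} and the bounds on $\vartheta$ in Lemma \ref{zeta}.

\medskip
\emph{Case 1: $2n\le k\le6n$.} Take $Y=Y_{1,2}$ and the appropriate row below. In each row $\theta_0(r_1)\ge\alpha_1$ and $\theta_1(r_2)\le\alpha_2$.
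\begin{center}\small
\begin{tabular}{cc|ccccc|cc}
$k/n$&$m$&$r_1$&$r_2$&$\alpha_1$&$\alpha_2$&$\tau$&$\sigma(m)\ge$&$D\ge$\\\hline
$[2,3]$&$1,2$&$1.02$&$1.24$&$-0.092$&$0.4$&$2.25$&$0.029$&$0.271$\\
$[3,6]$&$2,\dots,5$&$1.115$&$1.24$&$0.054$&$0.4$&$3.4$&$0.054$&$0.269$
\end{tabular}
\end{center}
Here
\[T(m)=\frac{(m+1)\frac\pi2-\alpha_2}{r_2},\qquad\sigma(m)=\alpha_1+r_1T(m)-\frac{0.29}{r_1}-m\frac\pi2 .\]
The function $\sigma$ decreases, so only the largest $m$ needs checking. In both rows $T(m)\ge\tau\tanh\tau$; in the first, $T(1)>2.21>2.25\tanh2.25$.

Choose integers $m_e$ in the listed range with $n+\sum m_e=k$, and put $T_e=T(m_e)$. Then $x_e^+\le(m_e+1)\frac\pi2$ and $x_e^--m_e\frac\pi2\ge\delta(r_1)+\sigma(m_e)$. The interval is free by Lemma \ref{cusp11}, since $\Lambda_2<1.8$. Proposition \ref{crit}(1) gives $\spg_k(X)>0.26$.

\medskip
\emph{Case 2: $6n\le k\le38n$.} Take $Y=Y_{0,4}$ and the appropriate row below. In each row $\theta_1(r_1)\ge\alpha_1$ and $\theta_1(r_2)\le\alpha_2$.
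\begin{center}\footnotesize\setlength{\tabcolsep}{3pt}
\begin{tabular}{ccc|ccccc|cccc}
$k/n$&$p$&$m$&$r_1$&$r_2$&$\alpha_1$&$\alpha_2$&$\tau$&$u(p)\le$&$u(m)\le$&$\omega\ge$&$D\ge$\\\hline
$[6,9]$&$3$&$3,\dots,6$&$1.45$&$1.566$&$0.409$&$0.462$&$3.1$&$0.614$&$0.991$&$0.150$&$0.263$\\
$[9,14]$&$5$&$4,\dots,9$&$1.7$&$1.795$&$0.515$&$0.571$&$3.49$&$0.647$&$0.998$&$0.424$&$0.271$\\
$[14,38]$&$7,19$&$7,\dots,19$&$2.22$&$2.283$&$0.856$&$0.933$&$4.6$&$1.035$&$1.035$&$1.361$&$0.269$
\end{tabular}
\end{center}
Here $\omega=-2\cot\delta(r_2)=-\cot(r_2\log3)$, and
\[T(m)=\frac{m\frac\pi2-\alpha_1+0.29/r_1}{r_1},\qquad u(m)=\alpha_2+r_2T(m)-m\frac\pi2 .\]
Both functions increase with $m$, and $T\ge\tau$ for all listed values.

Choose a listed $p$, and integers $m_e$ in the listed range for the cycle edges, so that $np+\sum m_e=k$. Put $m_e=p$ on the loops and $T_e=T(m_e)$ on all edges. Then every edge has label $m_e$, and $u_e^+\le u(m_e)$. Since $\Lambda_2<5.5$, Lemma \ref{cusp3} shows that the interval is free and that $N(r_1)=0$. Also $\frac\pi2<\delta(r_1)<\delta(r_2)<\pi$.

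In the three rows, $\tan u(m)$ is less than $1.53$, $1.56$ and $1.69$, while $\cot u(p)+\omega$ exceeds $1.56$, $1.74$ and $1.95$. Proposition \ref{crit}(2) with $l=1$ gives $\spg_k(X)>0.26$.

\medskip
\emph{Case 3: $jn\le k\le(j+1)n$ with $38\le j\le63$.} Take $Y=Y_{0,4}$ and $\tau=5.4$. Divide the range $11.23\le r^2\le13.75$ into nine intervals of length $0.28$ in $r^2$. By Lemma \ref{cusp3}, one of them gives a free interval $(r_1,r_2)$, and $N(r_1)\le8$.

On this range, \eqref{phases} and Lemma \ref{zeta} give
\[\lfloor\delta/\pi\rfloor=1,\qquad\theta_1<3.2,\qquad\theta_1'\le\vartheta'+\delta'<1.4 .\]
Hence $M\ge31$ and $m_0\le15$, so condition (a) of Corollary \ref{high} holds. The left side of (b) is at most $0.118+0.174+1.234<\frac\pi2$. By \eqref{loss},
\[D\ge0.28-225\sech^2(5.4)>0.26 .\]

\medskip
\emph{Case 4: $jn\le k\le(j+1)n$ with $j\ge64$.} Take $Y=Y_{0,4}$, $R^2=j/3$ and $\tau=\frac54R$. The range $0.63R^2\le r^2\le R^2$ contains $\lfloor0.37R^2/0.28\rfloor>\frac54R^2$ disjoint open intervals of length $0.28$ in $r^2$. By Lemma \ref{weyl}, one of them gives a free interval $(r_1,r_2)$.

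We have $\theta_1=\vartheta+\delta-\arctan2r$ and $\delta(r_2)-\delta(r_1)<\arctan2r_2$. Hence
\[\tfrac4\pi\theta_1(r_2)\le\Theta(r_2)-N(r_2)+\delta(r_1)/\pi .\]
Lemma \ref{weyl} then gives
\[M-\tfrac4\pi\big(\theta_1(r_2)+r_2\tau\big)\ge j-\Theta(R)-\tfrac5\pi R^2-1\ge0.158R^2-1>2,\]
which implies (a). By Lemma \ref{zeta}, $2(\theta_1(r_2)-\theta_1(r_1))\le\frac54\cdot0.28$. Since $r_1^2\ge0.21j\ge13.44$, the left side of (b) is at most $0.35+0.159+\frac\pi3<\frac\pi2$. Finally, \eqref{loss} gives
\[D\ge0.28-4e^{-5R/2}\big(R^2+\tfrac54\big)^2>0.26,\]
because the subtracted term decreases in $R$ and equals $0.0197\ldots$ at $R^2=\frac{64}3$.

\medskip
Every $k\ge2n$ falls under one of these cases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply the theorem of \cite{WZZ} quoted in the introduction to the sequence $\min\{\eta(g),2g-2\}$. This treats the genera with $\eta(g)\le2g-2$. For all other genera the supremum is at least $0.26$, by Theorem \ref{uniform}.
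\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
Fix a positive $W'\in(W,3)$ and let $j=\lfloor k/n\rfloor$, which we may take large. All error terms below are uniform in $g$.

We first bound the number of distinct cuspidal eigenvalues of $Y_{0,4}$ with $0.8j\le r^2\le0.9j$. The group $\mathrm{PSL}_2(\Z/3\Z)\cong A_4$ acts on the corresponding complex cusp forms. Let $n_1$, $n_2$ and $n_3$ be the multiplicities of the trivial character, of each of the two conjugate cubic characters, and of the three-dimensional representation.

By Selberg's Weyl law \cite[Chapter 11]{Iw}, a congruence group of covolume $V$ has $\frac V{4\pi}\lambda+o(\lambda)$ cuspidal eigenvalues below $\lambda$. Apply this to $\mathrm{PSL}_2(\Z)$, $\Gamma_0(3)$ and $\Gamma(3)$. With $L=0.1j$ we get
\[n_1\sim L/12,\qquad n_1+n_3\sim L/3,\qquad n_1+2n_2+3n_3\sim L .\]
If $u$ is a cusp form of level one, then $u(3z)$ is a cusp form for $\Gamma_0(3)$ that is not of level one. So every eigenspace that contains the trivial character also contains the three-dimensional representation. The number of distinct eigenvalues is therefore at most $n_2+n_3\sim L/3$.

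For large $j$, this range thus contains a free interval with $r_2^2-r_1^2=W'$. Take $\tau=2\log j$. The Weyl law gives $0.1j-o(j)\le j-N(r_1)\le0.2j+o(j)$. By Lemma \ref{zeta}, $m_0=O(\sqrt j\log^2j)$, so condition (a) of Corollary \ref{high} holds. The left side of (b) is at most $\frac\pi{16}W'+o(1)<\frac\pi2$. By \eqref{loss}, $D\ge W'-o(1)$, which exceeds $W$ for large $j$.
\end{proof}

\begin{rem*}
We do not claim that the constants $0.26$ and $3$ are optimal. The method is limited by the spacing of the cuspidal spectrum of the pieces, and we do not know whether $\sup_{\sM_g}\spg_k$ is bounded independently of $g$ and $k$. We also do not decide here whether the inequality in Theorem \ref{main} is strict when $\eta(g)\sim cg$ with $0<c<2$.
\end{rem*}

\end{document}
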